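\documentclass[a4paper,11pt]{article}

\usepackage[UKenglish]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{assumption}{Assumption}
\crefname{assumption}{Assumption}{Assumptions}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Cor}{\mathsf{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{An exactly balanced and stable discontinuous Galerkin method for
stratified flows on terrain-following meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a discontinuous Galerkin method for the Boussinesq equations that
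is free of the pressure gradient error of terrain-following discretisations.
The method has arbitrary order, couples only neighbouring cells, and uses no
reference profile. We show that it keeps every hydrostatic state exactly at
rest, and that its linearisation about such a state is the Galerkin
discretisation of the internal wave equation with the exact buoyancy frequency.
Every stable stratification is therefore linearly stable and, in the presence
of viscosity, nonlinearly stable. These results place no restriction on the
slope or aspect ratio of the cells, or on how well the stratification is
resolved. On regular meshes we prove an error estimate that is proportional to
the amplitude of the departure from rest and grows only linearly over many wave
periods. We also show that such an estimate cannot be obtained from point
values at distinct heights, and that an exactly balanced method with the
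correct energy balance can be unstable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A fluid whose density depends only on height can remain at rest over any
topography, because its weight is a gradient and is taken up by the pressure.
Ocean and atmosphere models often use meshes that follow the terrain, and on
such meshes this balance is lost. The residual, known as the
\emph{sigma-coordinate pressure gradient error}, drives currents in a fluid
that should not move. It has been studied for more than fifty years
\cite{Gary,Haney,Shchepetkin}, usually by placing a resting fluid over a
seamount \cite{Beckmann}. Mellor et al.\ \cite{Mellor} found that in three
dimensions part of the spurious flow does not decay, even with viscosity. The
error is set by the background stratification, so it can exceed the small
motions that one wishes to compute.

One approach is to subtract a reference profile \cite{Gary}. Well-balanced
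schemes of this kind preserve any equilibrium that is supplied in advance
\cite{BCK}, but not the others. A second approach is to evaluate the force more
accurately \cite{Shchepetkin,Adcroft,Engwirda}, which reduces the error and
removes it for special profiles. Schemes that preserve a discrete version of an
arbitrary, unknown stratification have been developed for compressible flow by
Varma and Chandrashekar \cite{Varma} and, at high order, by Berberich et al.\
\cite{BKCK}. Their balance is exact only when gravity is aligned with the grid.

Amongst finite element methods, those with exactly divergence-free velocities
are insensitive to prescribed gradient forces \cite{Linke,John}. Examples
include the $H(\mathrm{div})$-conforming methods of \cite{CKS,Guzman}, and Dean
et al.\ \cite{Dean} give conditions under which a hybridized method retains the
property on non-affine cells. Related gradient-robust methods for the steady
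compressible Stokes equations appear in \cite{Akbas,Lederer}. Buoyancy, however,
is not a prescribed force. It is an unknown, and its approximation on a sloping
mesh is not a function of height. Natale et al.\ \cite{Natale} match the
temperature space to the vertical part of the velocity space and obtain a
well-posed vertical balance, but note that pressure gradient errors remain on
terrain-following meshes; see also \cite{Cotter}.

This work addresses the following form of the problem. \emph{Is there a
convergent method, built from local operations and given no reference profile,
for which every stably stratified rest state is both steady and stable on
meshes that are not aligned with gravity?} We are not aware of an earlier
method with these properties. We give one for the non-diffusive Boussinesq
equations. Its bilinear and trilinear forms are standard. What is new is the
choice of the buoyancy space and of its interpolant, which preserves exactly
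those moments of the data that enter the linearised momentum balance. The
continuous stratification then appears in the discrete wave equation with no
approximation at all. The price is a buoyancy space of considerably higher
degree than the velocity space.

The method is defined in \cref{sec:method}. In \cref{sec:balance} we give
conditions for exact balance and elements that satisfy them, and stability is
proved in \cref{sec:stability}. The error estimate is derived in
\cref{sec:error} under assumptions that are verified in \cref{sec:assumptions}.
Two simpler approaches are shown to fail in \cref{sec:examples}, and
\cref{sec:conclusions} concludes.

\section{Boussinesq flow and the discontinuous Galerkin method}
\label{sec:method}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain.
We write $z=x_d$ for the height and $v_z=v\cdot\nabla z$ for the vertical
component of a vector $v$. The velocity $u$, pressure $p$ and buoyancy $b$
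satisfy
\begin{subequations}
\label{eq:pde}
\begin{align}
  \partial_tu+u\cdot\nabla u+\Cor u-\nu\Delta u+\nabla p&=b\nabla z,\\
  \nabla\cdot u&=0,\\
  \partial_tb+u\cdot\nabla b&=0,
\end{align}
\end{subequations}
where $\nu\ge0$ and the Coriolis matrix $\Cor(x)$ is bounded and
skew-symmetric. On $\partial\Omega$ we impose $u\cdot n=0$, and $u=0$ if
$\nu>0$.

\begin{definition}[Rest state]
A rest state is a function $\bar b\in W^{1,\infty}(\Omega)$ such that
$\bar b\nabla z=\nabla\bar p$ for some $\bar p\in H^1(\Omega)$. Its squared
buoyancy frequency is $N^2\coloneqq\partial_z\bar b$.
\end{definition}

Taking the curl shows that $\nabla\bar b=N^2\nabla z$. Every Lipschitz profile
$\bar b=B(z)$ is a rest state. So is a state with different profiles in two
basins below the sill that separates them, which no single reference profile
describes.

\subsection{Definitions}

Let $\mathcal{T}_h$ be a conforming mesh of $\Omega$. Each cell $K$ is the image
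of the reference simplex or cube $\hat K$ under a polynomial diffeomorphism
$T_K$ with $J_K\coloneqq\det DT_K>0$. The two parametrisations of a shared facet
agree up to a symmetry of the reference facet. For a scalar $\phi$ we write
$\hat\phi=\phi\circ T_K$. The polynomials of total degree at most $s$ are
denoted by $\PP_s$, and those of degree at most $s$ in each variable by $\QQ_s$.
The $L^2(\Omega)$ inner product and norm are $(\cdot,\cdot)$ and $\norm{\cdot}$,
and $\norm{\cdot}_\infty$ is the $L^\infty(\Omega)$ norm.

Let $V(\hat K)$ be a Raviart--Thomas or Brezzi--Douglas--Marini space
\cite{Boffi}. The space $V(K)$ consists of the contravariant Piola transforms
$v\circ T_K=J_K^{-1}DT_K\hat v$ of the fields $\hat v\in V(\hat K)$. They satisfy
\begin{equation}
\label{eq:piola}
  (v\cdot\nabla\phi)\circ T_K=J_K^{-1}\hat v\cdot\hat\nabla\hat\phi,\qquad
  (\nabla\cdot v)\circ T_K=J_K^{-1}\hat\nabla\cdot\hat v,\qquad
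  v\cdot n\dif s=\hat v\cdot\hat n\dif\hat s .
\end{equation}
We define
\begin{align*}
  X(K)&\coloneqq\{v\in V(K);\ \nabla\cdot v=0\},&
  X_h&\coloneqq\{v\in H_0(\mathrm{div};\Omega);\ v|_K\in X(K)\ \forall K\},\\
  W(K)&\coloneqq\{v_z;\ v\in X(K)\},&
  W_h&\coloneqq\{w\in L^2(\Omega);\ w|_K\in W(K)\ \forall K\}.
\end{align*}
No basis of $X_h$ is needed. By \cite[Lemmas~1 and~2]{Dean}, membership of $X_h$
is enforced exactly, whatever the maps $T_K$, by a cell pressure mapped from
$\hat\nabla\cdot V(\hat K)$ and a facet pressure mapped from the normal traces of
$V(\hat K)$. Integration by parts gives
\begin{equation}
\label{eq:orth}
  (\nabla\phi,v)=0\qquad\forall\phi\in H^1(\Omega),\ v\in X_h.
\end{equation}

The buoyancy space is $Q_h\coloneqq\{q\in L^2(\Omega);\ q|_K\in Q(K)\ \forall K\}$,
where the finite-dimensional spaces $Q(K)\subset C^\infty(K)$ are chosen in
\cref{sec:balance}. The $L^2$-projection onto $Q_h$ is denoted by $P_h$. On an
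interior facet $F$, with normal $n$ pointing from $K^+$ to $K^-$, we set
$\jump{\phi}=\phi^+-\phi^-$ and $\{\phi\}=(\phi^++\phi^-)/2$.

\subsection{Discrete problem}

Given initial values, we seek $(u_h(t),b_h(t))\in X_h\times Q_h$ such that
\begin{subequations}
\label{eq:scheme}
\begin{alignat}{2}
  (\partial_tu_h,v)+o_h(u_h;u_h,v)+(\Cor u_h,v)+\nu a_h(u_h,v)&=(b_h,v_z)
  \quad&&\forall v\in X_h,\label{eq:scheme_u}\\
  (\partial_tb_h,q)+o_h(u_h;b_h,q)&=0&&\forall q\in Q_h.\label{eq:scheme_b}
\end{alignat}
\end{subequations}
Here $a_h$ is a symmetric, positive definite discretisation of the viscous term,
such as the interior penalty form with a sufficiently large penalty \cite{CKS}.
The transport form is
\begin{equation}
\label{eq:oh}
  o_h(v;\phi,\psi)\coloneqq\sum_K\int_K(v\cdot\nabla\phi)\cdot\psi\dif x
  -\sum_F\int_F(v\cdot n)\jump{\phi}\cdot\{\psi\}\dif s
  +\frac\vartheta2\sum_F\int_F|v\cdot n|\,\jump{\phi}\cdot\jump{\psi}\dif s,
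\end{equation}
with sums over interior facets. The choice $\vartheta=0$ gives the central flux
and $\vartheta=1$ the upwind flux; both are allowed. All integrals are taken to
be exact.

For $v\in X_h$ and Lipschitz $\omega$, cell-wise integration by parts gives
\begin{gather}
  o_h(v;\omega,\psi)=(v\cdot\nabla\omega,\psi),\qquad
  o_h(v;\phi,\omega)=-(\phi,v\cdot\nabla\omega),\label{eq:oh_cont}\\
  o_h(v;\phi,\omega\phi)=-\tfrac12(v\cdot\nabla\omega,|\phi|^2)
  +\frac\vartheta2\sum_F\int_F\omega\,|v\cdot n|\,|\jump{\phi}|^2\dif s.
  \label{eq:oh_weight}
\end{gather}
In particular $o_h(v;\phi,\phi)\ge0$. Thus $\norm{b_h}$ does not increase and
$\norm{u_h}$ grows at most linearly. Since \eqref{eq:scheme} is a locally
Lipschitz system of ordinary differential equations, it has a unique solution
for all $t\ge0$.

\section{Hydrostatic balance and moment preservation}
\label{sec:balance}

The velocity feels the buoyancy only through its moments against $W_h$. The rate
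of change of those moments involves further moments, on cells and on facets. We
ask that both sets be represented exactly.

\begin{definition}[Balanced element]
\label{def:balanced}
The spaces $V(K)$ and $Q(K)$, together with a linear operator
$\mathcal{I}_h:C(\overline\Omega)\to Q_h\cap C(\overline\Omega)$, form a balanced
element if the following hold for every cell $K$:
\begin{enumerate}
  \item $Q(K)$ contains $1$, $z$ and $W(K)$;
  \item $(\mathcal{I}_h\phi)|_K$ depends only on $\phi|_K$; and
  \item for all $\phi\in C(\overline\Omega)$, $v\in X(K)$ and $w\in W(K)$, the
  error $\rho=\phi-\mathcal{I}_h\phi$ satisfies
  \begin{equation}
  \label{eq:moments}
    \int_K\rho\,w\dif x=0,\qquad\int_K\rho\,v\cdot\nabla w\dif x=0,\qquad
    \int_{\partial K}\rho\,(v\cdot n)\,w\dif s=0 .
  \end{equation}
\end{enumerate}
\end{definition}

The initial buoyancy is always taken to be $b_h(0)=\mathcal{I}_hb(0)$. Neither
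$\mathcal{I}_h$ nor \eqref{eq:scheme} refers to a rest state.

\begin{lemma}[Conservation]
\label{lem:conservation}
If each $Q(K)$ contains $1$ and $z$, then $(b_h,1)$ is constant and
\[
  \frac{\mathrm d}{\mathrm dt}\Big(\tfrac12\norm{u_h}^2-(b_h,z)\Big)
  =-\nu a_h(u_h,u_h)-o_h(u_h;u_h,u_h)\le0 .
\]
For $\nu=\vartheta=0$, the energy and $\norm{b_h}$ are conserved.
\end{lemma}
\begin{proof}
Take $q=1$, $q=z$ and $q=b_h$ in \eqref{eq:scheme_b} and $v=u_h$ in
\eqref{eq:scheme_u}, and use \eqref{eq:oh_cont} and \eqref{eq:oh_weight}.
\end{proof}

\begin{lemma}[Exactness of the stratification]
\label{lem:exact}
For a balanced element and any rest state $\bar b$,
\begin{equation}
\label{eq:exact}
  (\mathcal{I}_h\bar b,v_z)=0\quad\text{and}\quad
  o_h(v;\mathcal{I}_h\bar b,w)=(N^2v_z,w)\qquad\forall v\in X_h,\ w\in W_h .
\end{equation}
\end{lemma}
\begin{proof}
By the first condition in \eqref{eq:moments} and by \eqref{eq:orth},
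$(\mathcal{I}_h\bar b,v_z)=(\bar b,v_z)=(\nabla\bar p,v)=0$. Now let
$\bar\rho=\bar b-\mathcal{I}_h\bar b$. Since $\nabla\cdot v=0$, the other two
conditions give
\[
  \int_K(v\cdot\nabla\bar\rho)\,w\dif x
  =-\int_K\bar\rho\,v\cdot\nabla w\dif x
  +\int_{\partial K}\bar\rho\,(v\cdot n)\,w\dif s=0 .
\]
The function $\mathcal{I}_h\bar b$ is continuous, so \eqref{eq:oh_cont} yields
$o_h(v;\mathcal{I}_h\bar b,w)=(v\cdot\nabla\bar b,w)=(N^2v_z,w)$.
\end{proof}

\begin{theorem}[Exact balance]
\label{th:balance}
For a balanced element on any mesh, and for every rest state $\bar b$, the pair
$(0,\mathcal{I}_h\bar b)$ is a steady solution of \eqref{eq:scheme}.
\end{theorem}
\begin{proof}
All terms that contain $u_h$ vanish, and the right-hand side of
\eqref{eq:scheme_u} vanishes by \cref{lem:exact}.
\end{proof}

We now give examples of balanced elements. On affine simplices and for $k\ge1$,
take
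\begin{equation}
\label{eq:simplex}
  V(\hat K)\coloneqq[\PP_k]^d\quad\text{and}\quad Q(K)\coloneqq\PP_{2k+d}.
\end{equation}
Let $\mathcal{I}_h$ be the canonical interpolant onto continuous piecewise
polynomials of degree $2k+d$, which matches vertex values and the moments of
degree at most $2k+d-j-1$ on each subsimplex of dimension $j\ge1$. It preserves
facet moments of degree $2k$ and cell moments of degree $2k-1\ge k$. Since
$W(K)\subseteq\PP_k$, this implies \eqref{eq:moments}.

For the lowest-order Raviart--Thomas space on affine simplices, $X(K)$ consists
of constants, and only cell and facet means must be preserved. It suffices to
take for $Q(K)$ the span of $\PP_1$, the facet bubbles and the cell bubble, which
has dimension $2d+3$.

Terrain-following meshes usually consist of non-affine quadrilaterals or
hexahedra. On these cells the vertical velocity is a rational function of the
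reference coordinates. By \eqref{eq:piola}, its denominator is just $J_K$, so the
required moments are polynomial moments with a positive weight. Let
$\hat K=[0,1]^d$, $T_K\in[\QQ_g]^d$ and $J_K\in\QQ_\ell$; one can always take
$\ell=dg-1$. Set $m\coloneqq2k+g+2\ell+2$ and
\begin{equation}
\label{eq:cube}
  V(\hat K)\coloneqq\mathbb{RT}_k\quad\text{and}\quad
  Q(K)\coloneqq\{q;\ J_K\hat q\in\QQ_{m+\ell}\}.
\end{equation}
The $i$th component of a field in $\mathbb{RT}_k$ has degree $k+1$ in $\hat x_i$
and degree $k$ in the other variables. To each cell, facet or edge $f$ we assign
a weight
\[
  \varpi_f\coloneqq J_K^{-2}\ \text{ on a cell }K,\qquad
  \varpi_f\coloneqq(J_{K^+}J_{K^-})^{-1}\ \text{ on a facet},
\]
with $K^-=K^+$ on the boundary, and $\varpi_f\coloneqq1$ on edges when $d=3$. We
define $\mathcal{I}_h\phi$ to be the continuous function that pulls back to
$\QQ_m$ on each cell, equals $\phi$ at the vertices, and satisfies
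\begin{equation}
\label{eq:dofs}
  \int_{\hat f}\big(\hat\phi-\widehat{\mathcal{I}_h\phi}\big)\,\hat r\,\varpi_f=0
  \qquad\forall\hat r\in\QQ_{m-2}(\hat f)
\end{equation}
for every such $f$, where the integral is over the reference entity $\hat f$.

\begin{lemma}[Balanced element on non-affine cells]
\label{lem:cube}
The operator $\mathcal{I}_h$ is well defined, and with \eqref{eq:cube} it forms a
balanced element.
\end{lemma}
\begin{proof}
We determine the interpolant on the entities in order of increasing dimension.
Once it is known on the boundary of $f$, the remaining freedom on $f$ is
$\hat\chi_f\hat\pi$, where $\hat\chi_f=\prod_i\hat x_i(1-\hat x_i)$ and
$\hat\pi\in\QQ_{m-2}(\hat f)$. The form
$\int_{\hat f}\hat\chi_f\hat\pi\hat r\varpi_f$ is an inner product, so
\eqref{eq:dofs} determines $\hat\pi$. The result on $f$ depends only on $\phi$ on
the closure of $f$, which gives continuity and locality. Since
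$J_K\QQ_m\subseteq\QQ_{m+\ell}$, the space $Q(K)$ contains the range of
$\mathcal{I}_h$ on $K$, as well as $1$ and $z$.

For $\hat v\in\mathbb{RT}_k$, the operator $\hat v\cdot\hat\nabla$ maps $\QQ_s$
into $\QQ_{s+k}$. Applying \eqref{eq:piola} with $\phi=z$ shows that each
$w\in W(K)$ has the form $\hat w=\hat\tau/J_K$ with $\hat\tau\in\QQ_{k+g}$. Hence
$W(K)\subseteq Q(K)$. For $v\in X(K)$ and a facet $F$ of $K=K^+$,
\eqref{eq:piola} gives
\begin{align*}
  \int_K\rho\,w\dif x&=\int_{\hat K}\hat\rho\,\big(J_K^2\hat\tau\big)\varpi_K\dif\hat x,\\
  \int_K\rho\,v\cdot\nabla w\dif x&=\int_{\hat K}\hat\rho\,
  \big(J_K\hat v\cdot\hat\nabla\hat\tau-\hat\tau\,\hat v\cdot\hat\nabla J_K\big)
  \varpi_K\dif\hat x,\\
  \int_F\rho\,(v\cdot n)\,w\dif s&=\int_{\hat F}\hat\rho\,
  \big(J_{K^-}\hat\tau\,\hat v\cdot\hat n\big)\varpi_F\dif\hat s .
\end{align*}
The polynomials in parentheses have degree at most $k+g+2\ell$, $2k+g+\ell$ and
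$2k+g+\ell$ in each variable. All three belong to $\QQ_{m-2}$, so the integrals
vanish by \eqref{eq:dofs}.
\end{proof}

\section{Stability of rest states}
\label{sec:stability}

An exactly steady state is of little use if rounding errors grow from it.
Throughout this section the element is balanced and the mesh is arbitrary.

Write $b_h=\mathcal{I}_h\bar b+\beta_h$. The form $o_h$ is linear in its second
argument and $\mathcal{I}_h\bar b$ has no jumps. Thus \eqref{eq:scheme} is
equivalent to
\begin{equation}
\label{eq:ode}
  \partial_tu_h+\mathsf{L}u_h=\mathsf{F}\beta_h+r_1,\qquad
  \partial_t\beta_h+\mathsf{G}u_h=r_2,
\end{equation}
where $\mathsf{L}:X_h\to X_h$, $\mathsf{F}:Q_h\to X_h$ and $\mathsf{G}:X_h\to Q_h$
are defined by
\[
  (\mathsf{L}u,v)=(\Cor u,v)+\nu a_h(u,v),\qquad
  (\mathsf{F}\beta,v)=(\beta,v_z),\qquad
  (\mathsf{G}u,q)=(u\cdot\nabla\mathcal{I}_h\bar b,q).
\]
The remainders represent $-o_h(u_h;u_h,\cdot)$ and $-o_h(u_h;\beta_h,\cdot)$, so
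that
\begin{equation}
\label{eq:remainders}
  \norm{r_1}\le c\norm{u_h}^2\quad\text{and}\quad
  \norm{r_2}\le c\norm{u_h}\norm{\beta_h},
\end{equation}
with a constant that depends on the mesh. The linearised method is therefore
\eqref{eq:ode} with $r_1=r_2=0$, for either flux. Since $W_h\subseteq Q_h$,
\cref{lem:exact} shows that $\mathsf{M}\coloneqq\mathsf{F}\mathsf{G}$ satisfies
\begin{equation}
\label{eq:M}
  (\mathsf{M}u,v)=(\mathsf{G}u,v_z)=(N^2u_z,v_z)\qquad\forall u,v\in X_h .
\end{equation}

\begin{theorem}[Linear stability]
\label{th:linear}
Let $\bar b$ be a rest state and let $(u_h,\beta_h)$ solve the linearised method.
Then
\begin{equation}
\label{eq:wave}
  (\partial_t^2u_h,v)+(\Cor\partial_tu_h,v)+\nu a_h(\partial_tu_h,v)
  +(N^2u_{h,z},v_z)=0\qquad\forall v\in X_h .
\end{equation}
If $N^2\ge0$, the linearised method has no eigenvalue with positive real part. If
$N^2>0$ almost everywhere, define $\zeta_h\in W_h$ by
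$(N^2\zeta_h,w)=(\beta_h,w)$ for all $w\in W_h$. Then
$\partial_t\zeta_h=-u_{h,z}$ and
\begin{equation}
\label{eq:wave_energy}
  \frac{\mathrm d}{\mathrm dt}\big(\norm{u_h}^2+\norm{N\zeta_h}^2\big)
  =-2\nu a_h(u_h,u_h).
\end{equation}
\end{theorem}
\begin{proof}
Differentiating the first equation of \eqref{eq:ode} and using the second and
\eqref{eq:M} gives \eqref{eq:wave}.

Let $(u,\beta)$ be a complex eigenvector with eigenvalue $\lambda\ne0$. Then
$u\ne0$, because $\lambda\beta=-\mathsf{G}u$. Testing \eqref{eq:wave} with the
conjugate of $\lambda u$ and taking real parts gives
\[
  \operatorname{Re}\lambda\,\big(|\lambda|^2\norm{u}^2+\norm{Nu_z}^2\big)
  +\nu|\lambda|^2a_h(u,\overline u)=0,
\]
and so $\operatorname{Re}\lambda\le0$.

For $w\in W_h$ we have $(N^2\partial_t\zeta_h,w)=-(\mathsf{G}u_h,w)=-(N^2u_{h,z},w)$
by \cref{lem:exact}. Since $u_{h,z}\in W_h$, it follows that
$\partial_t\zeta_h=-u_{h,z}$. Finally,
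$(\beta_h,u_{h,z})=(N^2\zeta_h,u_{h,z})
=-\frac12\frac{\mathrm d}{\mathrm dt}\norm{N\zeta_h}^2$, which gives
\eqref{eq:wave_energy} on testing the momentum equation with $u_h$.
\end{proof}

\Cref{eq:wave} contains the continuous $N^2$, even if the whole pycnocline lies
inside one layer of cells. The identity \eqref{eq:wave_energy} involves no
mesh-dependent constant. For $\nu=0$ and $\Cor=0$, the discrete frequencies are
the Rayleigh--Ritz values of the internal wave problem, and none exceeds
$\norm{N}_\infty$.

We next consider the viscous seamount problem for the full nonlinear method.

\begin{theorem}[Nonlinear stability]
\label{th:nonlinear}
Let $\nu>0$ and let $\bar b$ be a rest state with $N^2>0$ almost everywhere.
There exist $\delta_0,\gamma,C>0$, depending on the discretisation, $\nu$, $\Cor$
and $\bar b$, with the following property. If
$\delta\coloneqq\norm{u_h(0)}+\norm{b_h(0)-\mathcal{I}_h\bar b}\le\delta_0$, then
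there is a steady solution $(0,b_h^\infty)$ of \eqref{eq:scheme} such that
\[
  \norm{b_h^\infty-\mathcal{I}_h\bar b}\le C\delta\quad\text{and}\quad
  \norm{u_h(t)}+\norm{b_h(t)-b_h^\infty}\le C\delta e^{-\gamma t}\quad\forall t\ge0.
\]
\end{theorem}
\begin{proof}
We drop the subscript $h$. By \eqref{eq:M}, $\mathsf{M}$ is symmetric and positive
semi-definite, with kernel $\{v\in X_h;\ v_z=0\}$. This is also the kernel of the
adjoint $\mathsf{F}^*v=v_z$. Hence $\mathsf{F}$ and $\mathsf{M}$ have the same
range, on which $\mathsf{M}$ has a positive definite inverse $\mathsf{M}^+$. The
unbalanced force $y\coloneqq\mathsf{F}\beta$ lies in this range and satisfies
$\partial_ty=-\mathsf{M}u+\mathsf{F}r_2$. Also,
$(\mathsf{L}u,u)\ge\alpha\norm{u}^2$ for some $\alpha>0$.

We use the standard device of adding a small cross term to the energy. For small
$\kappa>0$, the functional
\[
  \mathcal{V}\coloneqq\tfrac12\norm{u}^2+\tfrac12(\mathsf{M}^+y,y)-\kappa(u,y)
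\]
is equivalent to $\norm{u}^2+\norm{y}^2$. Since
$(\mathsf{M}^+y,\mathsf{M}u)=(y,u)$, we have
\begin{align*}
  \frac{\mathrm d\mathcal{V}}{\mathrm dt}
  ={}&-(\mathsf{L}u,u)-\kappa\norm{y}^2+\kappa(\mathsf{L}u,y)+\kappa(\mathsf{M}u,u)\\
  &+(r_1,u-\kappa y)+(\mathsf{F}r_2,\mathsf{M}^+y-\kappa u).
\end{align*}
By Young's inequality, we can fix $\kappa$ so that the first line is at most
$-\frac\alpha2\norm{u}^2-\frac\kappa2\norm{y}^2$. By \eqref{eq:remainders}, the
second line is at most $c(\norm{u}+\norm{\beta})(\norm{u}^2+\norm{y}^2)$. Thus
there are $R,\gamma>0$ such that
$\mathrm d\mathcal{V}/\mathrm dt\le-2\gamma\mathcal{V}$ for as long as
$\norm{u}+\norm{\beta}\le R$.

During this time, $\norm{u}+\norm{y}\le c\delta e^{-\gamma t}$ and
$\norm{\partial_t\beta}\le c\norm{u}\le c\delta e^{-\gamma t}$. Therefore
$\norm{u}+\norm{\beta}\le c'\delta$, with $c'$ independent of time. If
$c'\delta_0<R$, these bounds hold for all $t\ge0$. Then $\beta$ converges
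exponentially to some $\beta^\infty$ with $\norm{\beta^\infty}\le c'\delta$ and
$\mathsf{F}\beta^\infty=0$, and we take
$b_h^\infty=\mathcal{I}_h\bar b+\beta^\infty$.
\end{proof}

\begin{remark}[Hydrostatic models]
For the rigid-lid primitive equations, replace $v$ by $Dv$ in the first two terms
of \eqref{eq:scheme_u}, where $D=\operatorname{diag}(1,\dots,1,0)$. The form
$(u,Dv)$ is still an inner product on $X_h$. Indeed, if $Dv=0$, then the extension
of $v$ by zero has compact support and satisfies $\partial_zv_z=0$, so $v=0$. The
proofs of \cref{th:balance,th:linear,th:nonlinear} carry over with this inner
product on $X_h$.
\end{remark}

\begin{remark}[Evolving profiles]
Suppose that a heating term $\sigma(z,t)$ is added to the buoyancy equation and
discretised as $(\mathcal{I}_h\sigma,q)$. The exact solution from rest is
$(0,\bar b(t))$, and the discrete solution is $(0,\mathcal{I}_h\bar b(t))$. The
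balance is thus maintained while the profile changes.
\end{remark}

\section{Amplitude-robust error estimate}
\label{sec:error}

We now show that the error is proportional to the size of the motion, and not to
the size of the background. We treat the inviscid case on a family of meshes with
$h\le1$ and a balanced element of degree $k\ge1$. From here on, $c$ is independent
of $h$, and gradients of discrete functions are taken cell by cell. We make three
assumptions, which are verified in \cref{sec:assumptions}.

\begin{assumption}[Inverse inequality]
\label{ass:inverse}
Each cell satisfies $|K|\le ch^d$ and $|\partial K|\le ch^{d-1}$, and for all
$\phi$ in $Q(K)$ or $V(K)$,
\[
  \norm{\phi}_{L^\infty(K)}+h\norm{\nabla\phi}_{L^\infty(K)}
  \le ch^{-d/2}\norm{\phi}_{L^2(K)} .
\]
\end{assumption}

\begin{assumption}[Approximation properties]
\label{ass:approx}
For $s\in\{k+1,k+2\}$,
\[
  \norm{\phi-\mathcal{I}_h\phi}_\infty+h\norm{\nabla(\phi-\mathcal{I}_h\phi)}_\infty
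  \le ch^s\norm{\phi}_{W^{s,\infty}} .
\]
There is a linear operator $\Pi_h$ that maps divergence-free fields in
$W^{k+1,\infty}\cap H_0(\mathrm{div})$ into $X_h$ and satisfies the same bound
with $s=k+1$.
\end{assumption}

\begin{assumption}[Approximation of products]
\label{ass:products}
For all $w\in W_h$, $q\in Q_h$ and $K\in\mathcal{T}_h$,
\begin{align}
  \norm{(1-P_h)(\phi w)}&\le ch^{k+1}\norm{\phi}_{W^{k+1,\infty}}\norm{w},
  \label{eq:prod1}\\
  \norm{(1-P_h)(\phi q)}_{L^\infty(K)}&\le
  ch^{1-d/2}\norm{\phi}_{W^{1,\infty}}\norm{q}_{L^2(K)} .\label{eq:prod2}
\end{align}
\end{assumption}

\begin{theorem}[Error estimate]
\label{th:error}
Let $\nu=0$, let \cref{ass:inverse,ass:approx,ass:products} hold, and let
$\bar b\in W^{k+2,\infty}(\Omega)$ be a rest state. Let $(u,p,b)$, with
$b=\bar b+\theta$ and $p(t)\in H^1(\Omega)$, solve \eqref{eq:pde} on $[0,t_*]$.
Suppose that $u$ and $\theta$ have norm at most $\varepsilon\le1$ in
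$C^1([0,t_*];W^{k+1,\infty}(\Omega))$. Let $(u_h,b_h)$ solve \eqref{eq:scheme}
with initial values $(\Pi_hu(0),\mathcal{I}_hb(0))$, and set
\[
  \mathcal{E}(t)\coloneqq\norm{u-u_h}+\norm{\theta-(b_h-\mathcal{I}_h\bar b)},
  \qquad\Lambda\coloneqq h^{k+1}+\varepsilon h^k .
\]
Then
\begin{equation}
\label{eq:est1}
  \mathcal{E}(t)\le c\,\varepsilon\Lambda\,e^{ct}\qquad\forall t\in[0,t_*].
\end{equation}
If in addition $N^2\ge N_0^2>0$, there is a $c_0>0$ such that the conditions
\begin{equation}
\label{eq:times}
  (\varepsilon+h^{k+1})\,t_*\le1\quad\text{and}\quad
  \varepsilon\Lambda\,t_*^2\le c_0h^{d/2}
\end{equation}
imply that
\begin{equation}
\label{eq:est2}
  \mathcal{E}(t)\le c\,\varepsilon\Lambda\,(1+t)\qquad\forall t\in[0,t_*].
\end{equation}
The constants $c$ and $c_0$ are independent of $h$, $\varepsilon$ and $t_*$.
\end{theorem}
\begin{proof}
Let $e=u_h-\Pi_hu$ and $\xi=b_h-\mathcal{I}_hb$, which vanish at $t=0$. Let
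$\eta=u-\Pi_hu$, $\rho=\theta-\mathcal{I}_h\theta$ and
$\bar\rho=\bar b-\mathcal{I}_h\bar b$. By \cref{ass:approx}, the functions $\eta$,
$\partial_t\eta$, $h\nabla\eta$, $\rho$, $\partial_t\rho$ and $h\nabla\rho$ are
bounded by $c\varepsilon h^{k+1}$ in $L^\infty$, and
$\norm{\nabla\bar\rho}_\infty\le ch^{k+1}$. Moreover,
\begin{equation}
\label{eq:uh}
  \norm{u_h}\le c\varepsilon+\norm{e},\qquad
  \norm{u_h}_\infty\le c\big(\varepsilon+h^{-d/2}\norm{e}\big),\qquad
  \mathcal{E}\le c\varepsilon h^{k+1}+\norm{e}+\norm{\xi}.
\end{equation}

Test the exact momentum equation with $v\in X_h$. The pressure drops out by
\eqref{eq:orth}, and $(b,v_z)=(\mathcal{I}_hb,v_z)$ by \eqref{eq:moments}.
Subtracting the result from \eqref{eq:scheme_u} gives
\[
  (\partial_te,v)+o_h(u_h;e,v)+(\Cor e,v)-(\xi,v_z)
  =\big(\partial_t\eta+\Cor\eta+(\eta-e)\cdot\nabla u,v\big)+o_h(u_h;\eta,v).
\]
No interpolation error of the background appears here. By \cref{ass:inverse},
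\[
  |o_h(u_h;\eta,v)|\le c\big(\norm{\nabla\eta}_\infty+h^{-1}\norm{\eta}_\infty\big)
  \norm{u_h}\norm{v}\le c\varepsilon h^k(\varepsilon+\norm{e})\norm{v}.
\]
Taking $v=e$, we obtain
\begin{equation}
\label{eq:e}
  \tfrac12\tfrac{\mathrm d}{\mathrm dt}\norm{e}^2-(\xi,e_z)
  \le c\big(\varepsilon\Lambda+\varepsilon\norm{e}\big)\norm{e}.
\end{equation}

For the buoyancy, we use $\partial_t\theta=-u\cdot\nabla b$, the continuity of
$\mathcal{I}_hb=b-\rho-\bar\rho$, and $\nabla b=N^2\nabla z+\nabla\theta$. This
gives
\begin{equation}
\label{eq:xi}
  (\partial_t\xi,q)+o_h(u_h;\xi,q)+(N^2e_z,q)=(\mathcal{R},q)\qquad\forall q\in Q_h,
\end{equation}
where
\[
  \mathcal{R}=\partial_t\rho+N^2\eta_z+(\eta-e)\cdot\nabla\theta
  +u_h\cdot\nabla(\rho+\bar\rho).
\]
The background error $\bar\rho$ occurs only in a product with $u_h$. Hence, by
\eqref{eq:uh},
\begin{equation}
\label{eq:R}
  \norm{\mathcal{R}}\le c\big(\varepsilon\Lambda+(\varepsilon+h^{k+1})\norm{e}\big).
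\end{equation}
Taking $q=\xi$ and adding \eqref{eq:e} yields
$\frac{\mathrm d}{\mathrm dt}(\norm{e}^2+\norm{\xi}^2)
\le c(\norm{e}^2+\norm{\xi}^2+\varepsilon^2\Lambda^2)$. Gr\"onwall's inequality
then proves \eqref{eq:est1}.

Now suppose that $N^2\ge N_0^2$, and let $\omega=1/N^2\in W^{1,\infty}(\Omega)$.
Take $q=P_h(\omega\xi)$ in \eqref{eq:xi}. Since $\partial_t\xi\in Q_h$, the first
term equals $\frac12\frac{\mathrm d}{\mathrm dt}(\omega\xi,\xi)$. For the second,
\eqref{eq:oh_weight} gives
$o_h(u_h;\xi,\omega\xi)\ge-c\norm{u_h}_\infty\norm{\xi}^2$. Bounding the cell and
facet integrals in \eqref{eq:oh} by \cref{ass:inverse} and \eqref{eq:prod2} gives
\[
  \big|o_h\big(u_h;\xi,(1-P_h)(\omega\xi)\big)\big|
  \le c\norm{u_h}_\infty\norm{\xi}^2 .
\]
The third term is
\[
  (N^2e_z,P_h(\omega\xi))=(\xi,e_z)-\big((1-P_h)(N^2e_z),\omega\xi\big),
\]
and the last inner product is at most $ch^{k+1}\norm{e}\norm{\xi}$ in modulus by
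\eqref{eq:prod1}.

On adding \eqref{eq:e}, the terms $(\xi,e_z)$ cancel. With
$Y^2\coloneqq\norm{e}^2+(\omega\xi,\xi)$, it follows from \eqref{eq:uh} and
\eqref{eq:R} that
\[
  \tfrac12\tfrac{\mathrm d}{\mathrm dt}Y^2
  \le c_1\big(\varepsilon+h^{k+1}+h^{-d/2}Y\big)Y^2+c_1\varepsilon\Lambda Y,
  \qquad Y(0)=0 .
\]
For as long as $h^{-d/2}Y\le1/t_*$, the first condition in \eqref{eq:times} and
Gr\"onwall's inequality give $Y(t)\le c_1e^{2c_1}\varepsilon\Lambda t$. With
$c_0=(2c_1e^{2c_1})^{-1}$, the second condition then implies
$h^{-d/2}Y\le1/(2t_*)$. By continuity the bound holds on all of $[0,t_*]$, and
\eqref{eq:est2} follows.
\end{proof}

\begin{remark}[Range of the estimate]
Taking $\bar b=0$ in \eqref{eq:est1} shows convergence of order $k$ for smooth
flows that need not be near a stratified state. For $\varepsilon\le h$, the error
relative to the amplitude has the optimal order $k+1$, however small
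$\varepsilon$ is. If $k\ge2$ and $h$ is small, \eqref{eq:times} holds for
$t_*=\frac12\min(\varepsilon^{-1},h^{1-k})$. The existence of a smooth solution of
size $\varepsilon$ on $[0,t_*]$ is a hypothesis of the theorem.
\end{remark}

\section{Proof of assumptions for terrain-following meshes}
\label{sec:assumptions}

We consider the element \eqref{eq:cube} on meshes that satisfy
\begin{equation}
\label{eq:regular}
  \norm{D^jT_K}_{L^\infty(\hat K)}\le ch^j\quad(j\ge1)\qquad\text{and}\qquad
  \norm{(DT_K)^{-1}}_{L^\infty(\hat K)}\le ch^{-1}.
\end{equation}
For small $h$, these bounds hold when $T_K$ is the Lagrange interpolant, on a cell
of a uniform grid, of a smooth diffeomorphism \cite{Ciarlet}. An example is the
sigma-coordinate map $(x',\varsigma)\mapsto(x',\varsigma H(x'))$, with
$\varsigma\in[-1,0]$ and a smooth depth $H>0$ of any slope. The domain $\Omega$ is
understood to be the meshed one. The same proofs apply to \eqref{eq:simplex} on
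quasi-uniform simplicial meshes, where $J_K$ is constant.

By \eqref{eq:regular}, the scaled Jacobian $\tilde J_K=h^{-d}J_K$ is bounded above
and below and has bounded derivatives. The chain rule gives
\begin{equation}
\label{eq:chain}
  |\hat\phi|_{W^{s,\infty}(\hat K)}\le ch^s\norm{\phi}_{W^{s,\infty}(K)} .
\end{equation}

\begin{proof}[\textbf{Proof of \cref{ass:inverse}}]
The bounds on $|K|$ and $|\partial K|$ follow from \eqref{eq:regular}. For $\phi$
in $Q(K)$ or $V(K)$, the function $\tilde J_K\,(\phi\circ T_K)$ is a polynomial of
fixed degree. The inequality follows from the equivalence of norms on such
polynomials and a change of variables.
\end{proof}

\begin{proof}[\textbf{Proof of \cref{ass:approx}}]
The ratio $\max\varpi_f/\min\varpi_f$ is uniformly bounded. In each step of the
construction in \cref{lem:cube}, taking $\hat r=\hat\pi$ therefore bounds
$\hat\pi$ by a constant times the maximum norm of the current residual. Hence the
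pull-back of $\mathcal{I}_h$ is a projection onto $\QQ_m$ that is uniformly bounded
from $C(\hat K)$ to $W^{1,\infty}(\hat K)$. As $m\ge k+1$, the Bramble--Hilbert
lemma, \eqref{eq:chain} and \eqref{eq:regular} give the estimate for
$\mathcal{I}_h$.

Let $\Pi_hu$ be the Piola transform of the Raviart--Thomas interpolant of
$\hat u=\operatorname{adj}(DT_K)(u\circ T_K)$. The reference interpolant preserves
normal moments and maps divergence-free fields to divergence-free fields
\cite{Boffi}, so $\Pi_hu\in X_h$ by \eqref{eq:piola}. Derivatives of order $j$ of
$\operatorname{adj}(DT_K)$ are $O(h^{d-1+j})$, and so
$|\hat u|_{W^{k+1,\infty}(\hat K)}\le ch^{d+k}\norm{u}_{W^{k+1,\infty}(K)}$. The
reference interpolant reproduces $[\PP_k]^d$, and $J_K^{-1}DT_K$ is $O(h^{1-d})$
in $W^{1,\infty}(\hat K)$. The Bramble--Hilbert lemma completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of \cref{ass:products}}]
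By \eqref{eq:chain}, there is a $\phi_K$ with $\hat\phi_K\in\PP_k$ and
$\norm{\phi-\phi_K}_{L^\infty(K)}\le ch^{k+1}\norm{\phi}_{W^{k+1,\infty}}$. For
$w\in W(K)$ we have $J_K\hat\phi_K\hat w\in\QQ_{2k+g}$, so $\phi_Kw\in Q(K)$. Thus
$(1-P_h)(\phi w)=(1-P_h)((\phi-\phi_K)w)$ on $K$, which gives \eqref{eq:prod1}.

For \eqref{eq:prod2}, take $\phi_K$ to be a constant with
$\norm{\phi-\phi_K}_{L^\infty(K)}\le ch\norm{\phi}_{W^{1,\infty}}$. Then
$(1-P_h)(\phi q)=(\phi-\phi_K)q-P_h((\phi-\phi_K)q)$ on $K$. Both terms are bounded
by means of \cref{ass:inverse} and the $L^2(K)$-stability of $P_h$.
\end{proof}

\section{Examples}
\label{sec:examples}

Two examples explain why the method uses moments, and why it uses more of them
than balance alone requires.

\subsection{Methods based on point values}

Finite difference models are commonly initialised by sampling the density at cell
centres, and over generic topography these lie at different heights. The effect
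of the initialisation on the seamount test was studied by Marsaleix et al.\
\cite{Marsaleix}. The following obstruction holds for all such methods, linear or
not.

\begin{proposition}
\label{prop:points}
Let $x_1,\dots,x_n\in\Omega$ have distinct heights, and consider a method that
depends on $b(0)$ only through the values $b(0,x_i)$. Suppose that it returns zero
velocity for the data $(0,B(z))$ whenever $B$ is smooth and $B'>0$ on the closed
range of heights. Then, for every such $B$ and every $\theta\in C(\overline\Omega)$,
it also returns zero velocity for the data $(0,B(z)+\varepsilon\theta)$ when
$|\varepsilon|$ is small enough.
\end{proposition}
\begin{proof}
Choose a polynomial $\pi$ with $\pi(z(x_i))=\theta(x_i)$ for all $i$. For small
$|\varepsilon|$, the profile $B+\varepsilon\pi$ has a positive derivative, and it
has the same samples as $B(z)+\varepsilon\theta$.
\end{proof}

The exact flow is set in motion unless $\theta\nabla z$ is a gradient. A method of
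this type is therefore either unbalanced for some stable profile or misses small
internal waves entirely. In neither case can it satisfy \eqref{eq:est1}.

In particular, the integrals that define $\mathcal{I}_hb(0)$ should be computed to
a tolerance and not with one fixed quadrature rule. \Cref{th:nonlinear} shows that
a sufficiently small error in these integrals leads only to a proportionally
small, decaying flow.

\subsection{A balanced method that is unstable}

The proof of \cref{th:balance} uses only the first condition in
\eqref{eq:moments}. Exact balance can thus be had more cheaply, by starting from
$P_h\bar b$ in any space $Q_h\supseteq W_h$. This is not enough for stability.

Let $d=2$, $\nu=0$, $\Cor=0$ and $\vartheta=1$. Take the lowest-order
Raviart--Thomas space and $Q(K)=\PP_1$. This method satisfies
\cref{lem:conservation}, and $(0,P_h\bar b)$ is steady for every rest state. Let
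the mesh consist of the five triangles $K_i$ with vertices $0$, $a_i$ and
$a_{i+1}$, with indices taken modulo $5$, where
\[
  a_1=(2,0),\quad a_2=(0,2),\quad a_3=(-2,1),\quad a_4=(-1,0),\quad a_5=(0,-2).
\]

\begin{proposition}
\label{prop:unstable}
There are a smooth profile $B$ with $B'>0$ and a constant $c>0$ such that
solutions of this method with $b_h(0)=P_hB(z)$ and arbitrarily small initial
velocity reach $\norm{u_h}\ge c$.
\end{proposition}
\begin{proof}
The space $X_h$ is spanned by the piecewise constant field $v$ that carries unit
flux from $K_i$ to $K_{i+1}$ across each edge $[0,a_{i+1}]$. Its vertical
component on $K_i$ is $w_i=(z(a_{i+1})-z(a_i))/\det(a_i,a_{i+1})$. In particular,
$w_1=1/2$, $w_2=-1/4$ and $w_3=-1$.

Let $\tilde b(s)\in Q_h$ solve $(\tilde b',q)=-o_h(v;\tilde b,q)$ for all
$q\in Q_h$, with $\tilde b(0)=P_hB$, and set $\Phi(s)=(\tilde b(s),v_z)$. Then
$\Phi(0)=0$, and the upwind flux gives
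\[
  \Phi'(0)=\sum_i\mu_i\,(w_{i+1}-w_i),\qquad
  \mu_i=\frac3{|K_i|}\int_{K_i}B\,(1-2\lambda_i)\dif x .
\]
Here $\mu_i$ is the mean of $P_hB|_{K_i}$ on the outflow edge, and $\lambda_i$ is
the barycentric coordinate of $a_i$ in $K_i$. The formula for $\mu_i$ follows from
the orthogonality of the Crouzeix--Raviart basis on a triangle.

First let $B$ be the indicator function of $\{z>3/2\}$. Its support covers $1/16$
of $K_1$ and $1/8$ of $K_2$, and misses the other cells. The means of $\lambda_1$
and $\lambda_2$ over these two parts are $1/12$ and $3/4$. Hence $\mu_1=5/32$,
$\mu_2=-3/16$ and
\[
  \Phi'(0)=-\tfrac34(\mu_1+\mu_2)=\tfrac3{128}>0 .
\]
Since $\Phi'(0)$ depends continuously on $B\in L^2$, it remains positive for a
nearby smooth profile with $B'>0$. Fix such a profile, and $s_0>0$ with $\Phi>0$
on $(0,s_0]$.

While $\dot s>0$, the solution with initial velocity $\dot s(0)v$ is
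$(u_h,b_h)=(\dot sv,\tilde b(s))$, where $s(0)=0$ and
\[
  \norm{v}^2\big(\ddot s+\kappa\dot s^2\big)=\Phi(s),\qquad
  \kappa=o_h(v;v,v)/\norm{v}^2\ge0 .
\]
Integrating with respect to $s$ gives
\[
  \dot s^2=e^{-2\kappa s}\dot s(0)^2
  +\frac2{\norm{v}^2}\int_0^se^{-2\kappa(s-r)}\Phi(r)\dif r .
\]
For any $\dot s(0)>0$, the variable $s$ therefore reaches $s_0$ in finite time. At
that time $\dot s$ is bounded below independently of $\dot s(0)$.
\end{proof}

For a balanced element on the same mesh, \cref{lem:exact} gives instead
$\Phi'(0)=-(N^2v_z,v_z)<0$, which is the physical restoring force.

\section{Conclusions}
\label{sec:conclusions}

We have given a local, energy-consistent method for the Boussinesq equations that
has no pressure gradient error for any stratification and needs no reference
profile. An exactly divergence-free velocity and a moment-preserving buoyancy
interpolant make the linearised method a Galerkin method with the true buoyancy
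frequency. Stable rest states are consequently steady and stable on every mesh,
and on regular meshes the error scales with the amplitude of the motion.

The analysis is semi-discrete, and it assumes a linear equation of state and no
diffusion of buoyancy. The constants in \cref{th:nonlinear} depend on the mesh,
unlike those in \cref{th:linear,th:error}. We have not minimised the buoyancy
spaces, which are large on non-affine cells, and we have not tested the method
numerically. Smaller balanced elements and a nonlinear stability bound that is
uniform in both the mesh and time remain to be found.

\end{document}
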